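\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fg}{{\mathfrak g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Rational Hodge isometries in the $K3^{[n]}$-type]
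{A short proof of the algebraicity of rational Hodge isometries in the $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markman proved that a rational Hodge isometry between the second cohomology groups of two hyper-K\"ahler manifolds of $K3^{[n]}$-type lifts to an analytic correspondence which respects the Mukai pairings and, up to sign, the gradings. We give a short proof, for all $n\geq 1$ and with no projectivity assumption. The lift we obtain always preserves the gradings. The proof rests on one K\"unneth component of the second Chern character of an explicit vector bundle, which we compute by restriction to products of $2$-spheres. It needs no LLV lattice, no moduli spaces of sheaves, and no twisted sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lifting a rational Hodge isometry}
A compact K\"ahler manifold $X$ has {\em $K3^{[n]}$-type} if it is a deformation of the Hilbert scheme $S^{[n]}$ of $n$ points on a $K3$ surface $S$. It then has dimension $2n$, it has no odd cohomology, and $H^2(X,\ZZ)$ carries the Beauville--Bogomolov--Fujiki (BBF) form \cite{Be}. A {\em rational Hodge isometry} $H^2(X,\QQ)\to H^2(Y,\QQ)$ is an isomorphism of Hodge structures compatible with the BBF forms. The {\em Mukai pairing} of $\alpha,\beta\in H^*(X,\QQ)$ is $\int_X\alpha^\vee\beta$, where $\alpha\mapsto\alpha^\vee$ multiplies $H^{2k}$ by $(-1)^k$. An isomorphism $H^*(X,\QQ)\to H^*(Y,\QQ)$ respecting these pairings will be called a {\em Mukai isometry}. It is {\em degree reversing} if it takes each $H^k$ to $H^{4n-k}$. An {\em analytic correspondence} is a class in the $\QQ$-subalgebra of $H^*(X\times Y,\QQ)$ generated by Chern classes of coherent analytic sheaves, or the homomorphism which such a class induces.

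\begin{thm}\label{thm-main}
Let $X$ and $Y$ be of $K3^{[n]}$-type, $n\geq 1$. Every rational Hodge isometry $f:H^2(X,\QQ)\to H^2(Y,\QQ)$ is the restriction of a degree preserving Mukai isometry
\[
\tilde f:H^*(X,\QQ)\to H^*(Y,\QQ)
\]
which is an analytic correspondence. The extension of $f$ by zero is an analytic correspondence too. Both are algebraic if $X$ and $Y$ are projective.
\end{thm}

The proof is completed in Section \ref{sec-proof}. The statement contains the main theorem of Markman \cite[Theorem 1.1]{Ma1}, which provides either a lift as above or a degree reversing one. For $K3$ surfaces the result is due to Buskin \cite{Bu}, following Mukai \cite{Mu} and Nikulin \cite{N}, and Huybrechts \cite{Hu5} gave a second proof in the projective case.

Maulik, Shen, and Yin \cite[Theorem 0.8]{MSY} deduced from Markman's work that Hodge isometric projective varieties of $K3^{[n]}$-type have isomorphic homological motives, compatibly with the cup product. Hartlieb and Shah \cite{HS} obtained hyperholomorphic bundles on products from Lagrangian fibrations. Both papers build on the methods of \cite{Ma1}. Our aim is to do without most of those methods.

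\subsection{Plan of the proof}
The strategy is that of Buskin and Markman: factor the isometry, realize each factor by a stable Fourier--Mukai kernel, and move the kernel along twistor lines. For a vector bundle $E$ set
\[
\kappa(E):=ch(E)\exp(-c_1(E)/\rank(E)),
\]
and let $\kappa_2(E)$ be its summand in $H^4$. For a bundle over a product, we call the K\"unneth component of $\kappa_2(E)$ in $H^2\otimes H^2$ its {\em mixed part}. The simplification comes from computing the mixed part first, and by hand.

\underline{Step 1:} The rational isometry group is generated by integral isometries and the dilations of a single hyperbolic plane (Proposition \ref{prop-generators}). Each dilation is a quotient of two members of an explicit sequence of involutions $\psi_r$, $r\geq 2$.

\underline{Step 2:} A general $K3$ surface $S$ of degree $2r$ has a rank $r$ bundle over $S\times S$, whose fiber at two distinct points consists of the linear forms vanishing at both. It induces a Fourier--Mukai kernel $E$ over $S^{[n]}\times S^{[n]}$. Three intersection numbers show that the mixed part of $\kappa_2(E)$ is $-(n-1)!\,r^{n-1}\psi_r$ (Proposition \ref{prop-mixed}).

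\underline{Step 3:} As the mixed part is non-degenerate, a comparison of four K\"unneth components shows that $\kappa(E)\sqrt{td}$ is degree reversing (Lemma \ref{lem-reversing}). This also determines the rest of $\kappa_2(E)$.

\underline{Step 4:} The bundle $E$ is stable already over $S^{[n]}\times S^{[n]}$ (Proposition \ref{prop-stable}). The formula for $\kappa_2(E)$ and a Chern--Weil identity then carry the untwisted bundle $E^{\otimes\rank(E)}\otimes\det(E)^{-1}$ to every period (Proposition \ref{prop-twistor}).

\subsection{Relation to earlier work}
We quote the same foundations as \cite{Ma1}: the Torelli and monodromy theorems, the theorems of Yau and Uhlenbeck--Yau, the derived McKay correspondence, and the derived invariance of the LLV Lie algebra. No result of \cite{Ma1} or \cite{Bu} is assumed.

Steps 2 and 3 replace the LLV lattice, Taelman's functor with its orientation conventions, and the theorems of Beckmann \cite{Bec} and Markman \cite{Ma4} on the action of derived equivalences on that lattice. Steps 1 and 2 replace Mukai's duality for moduli spaces of sheaves and Buskin's classification of double orbits. Step 4 replaces the moduli spaces of Hodge isometries, the universal families over them, and the deformation theory of Azumaya algebras.

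Several ideas are borrowed. The use of $\kappa$, the passage from $S\times S$ to $S^{[n]}\times S^{[n]}$, the fact that $\kappa(E)\sqrt{td}$ reverses degrees, and the rescaling in Section \ref{sec-proof} are Markman's \cite{Ma1,Ma4}. The bundle over $S\times S$ is an instance of Mukai's reflection \cite{Mu}; compare \cite[Example 5.3.7]{HL} and \cite{RZ}. Stability is proved by the method of Stapleton \cite{St}, also used in \cite{RZ}. O'Grady \cite{OG} computed the discriminants of related bundles over $S^{[n]}$ directly. In Section \ref{sec-twistor} we reprove the case we need of Verbitsky's theorem on hyperholomorphic bundles \cite{Ve1}, and we adapt the classical argument for connecting periods by twistor lines (see \cite[Sec.~3]{Hu2}).

\section{Generating the group of rational isometries}\label{sec-lattice}

Let $L$ be the $K3$ lattice. Set $\Lambda:=L\oplus\ZZ\delta$, with $(\delta,\delta)=2-2n$, if $n\geq 2$. If $n=1$, set $\Lambda:=L$ and disregard $\delta$ throughout the paper. We identify $O(L_\QQ)$ with the stabilizer of $\delta$ in $O(\Lambda_\QQ)$. Let $\widetilde O(\Lambda)\subset O(\Lambda)$ be the subgroup acting trivially on $\Lambda^*/\Lambda$. It contains $O(L)$. Write $\rho_u$ for the reflection $x\mapsto x-2\frac{(x,u)}{(u,u)}u$.

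Fix isotropic classes $e_1,e_2\in L$ with $(e_1,e_2)=1$. For $t\in\QQ^\times$, let $m_t$ send $e_1$ to $te_1$, send $e_2$ to $e_2/t$, and fix their orthogonal complement.

\begin{prop}\label{prop-generators}
The group $\widetilde O(\Lambda)$ and the isometries $m_t$, $t>0$, generate $O(\Lambda_\QQ)$.
\end{prop}

\begin{proof}
Let $G$ be the subgroup they generate. A primitive class in $L$ of square $2d\neq 0$ lies in the $O(L)$-orbit of $e_1+de_2$ \cite[Cor.~14.1.10]{Hu4}. The reflection in the latter class acts by
\begin{equation}\label{eq-reflection}
e_1\mapsto -de_2,\qquad e_2\mapsto -e_1/d,
\end{equation}
so it belongs to $O(L)m_{|d|}$. Thus $G$ contains all reflections of $L_\QQ$, and hence $O(L_\QQ)$, by the Cartan--Dieudonn\'e theorem. This settles the case $n=1$.

For $n\geq 2$ it remains to see that $G$ is transitive on the set of $x\in\Lambda_\QQ$ with $(x,x)=(\delta,\delta)$. By Witt's theorem for $L_\QQ$, it is enough to move each such $x$ into $L_\QQ$. Consider the Eichler transvections
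\[
T_t(x):=x+t(x,e_1)\delta-t(x,\delta)e_1-\tfrac12t^2(\delta,\delta)(x,e_1)e_1,\qquad t\in\QQ.
\]
They belong to $G$, since $T_1\in\widetilde O(\Lambda)$ and $T_t=m_tT_1m_t^{-1}$ for $t\neq0$. Write $x=\lambda+a\delta$ with $\lambda\in L_\QQ$. Applying $T_1$ if $x=\pm\delta$, we may assume that $\lambda\neq 0$. Applying an element of $O(L_\QQ)$, we may assume that $(\lambda,e_1)\neq 0$. The coefficient of $\delta$ in $T_t(x)$ is $a+t(\lambda,e_1)$, which vanishes for some $t$.
\end{proof}

For an integer $r\geq 2$, let $\psi_r\in O(\Lambda_\QQ)$ act on $L_\QQ$ as $-\rho_{e_1+re_2}$ and fix $\delta$. Equation (\ref{eq-reflection}) yields
\begin{equation}\label{eq-dilation}
\psi_r\psi_s^{-1}=m_{s/r}.
\end{equation}
Every positive rational number has the form $s/r$ with $r,s\geq 2$.

\section{Analytic correspondences and marked pairs}

We first single out a supply of analytic correspondences which is closed under composition. We then state the Torelli and monodromy theorems in the form used below.

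\subsection{Composition of correspondences}\label{sec-A}
For a compact K\"ahler manifold $Z$, let $\A(Z)\subset H^*(Z,\QQ)$ be the $\QQ$-span of the Chern characters of coherent sheaves. Derived tensor products and pullbacks show that $\A(Z)$ is a subring and that pullback preserves these subrings. If $V$ is a vector bundle, then $\A(Z)$ contains $\sum_ik^ich_i(V)$ for all $k\geq1$, by the Adams operations. So it contains each Chern class of $V$, and in particular it contains $td_Z^{\pm1}$. The Grothendieck--Riemann--Roch theorem for compact complex manifolds \cite{Le,OTT} now shows that push-forward preserves the rings $\A$ as well. Pushing forward $1$ from a resolution, we see that $\A(Z)$ contains the class of every subvariety.

We say that a homomorphism $H^*(X,\QQ)\to H^*(Y,\QQ)$ {\em belongs to $\A$} if it is induced by a class in $\A(X\times Y)$. Such homomorphisms are analytic correspondences, and they are closed under composition and transposition. A Mukai isometry which preserves or reverses degrees commutes with $\alpha\mapsto\alpha^\vee$. It therefore preserves the Poincar\'e pairing, and its inverse is its transpose. So if it belongs to $\A$, then so does its inverse.

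\subsection{Periods}
A {\em marked pair} $(X,\eta)$ is a manifold of $K3^{[n]}$-type with an isometry $\eta:H^2(X,\ZZ)\to\Lambda$. Its {\em period} $P(X,\eta):=\eta(H^{2,0}(X))$ is a point of
\[
\Omega:=\{[\sigma]\in\PP(\Lambda_\CC)\ :\ (\sigma,\sigma)=0,\ (\sigma,\bar\sigma)>0\}.
\]
A marking of a $K3$ surface $S$ extends to one of $S^{[n]}$, in which $2\delta$ is the class of the exceptional divisor of the Hilbert--Chow morphism. Fix a connected component of the moduli space of marked $K3$ surfaces. The associated marked pairs $S^{[n]}$ lie in one connected component $\fM$ of the moduli space of marked pairs. Every manifold of $K3^{[n]}$-type has a marking which places it in $\fM$.

\begin{thm}\label{thm-torelli}
\begin{enumerate}
\item\label{item-surjective} {\rm \cite[Theorem 8.1]{Hu1}} The map $P:\fM\to\Omega$ is onto.
\item\label{item-cycle} {\rm (\cite{Ve3,Hu2} and \cite[Theorem 4.3]{Hu1}; see \cite[Theorems 2.2 and 3.2]{Ma3})} If $(X,\eta)$ and $(X',\eta')$ in $\fM$ have the same period, then some analytic cycle in $X\times X'$ induces a graded ring isomorphism $H^*(X,\QQ)\to H^*(X',\QQ)$ which preserves integrals and extends $\eta'^{-1}\eta$.
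\item\label{item-monodromy} {\rm (\cite{Ma2}, see \cite[Lemma 9.2]{Ma3}; for $n=1$ see \cite[Prop.~7.5.5]{Hu4})} For each $g\in\widetilde O(\Lambda)$ there is a sign such that $(X,\eta)\mapsto(X,\pm g\eta)$ preserves $\fM$.
\end{enumerate}
\end{thm}

Given a marked pair, we identify $H^2(X,\QQ)$ with $\Lambda_\QQ$. By means of the BBF form we identify the dual space $H_2(X,\QQ)\cong H^{4n-2}(X,\QQ)$ with $\Lambda_\QQ$ too. For $\psi\in O(\Lambda_\QQ)$, let $[\psi]\in H^2(X,\QQ)\otimes H^2(X,\QQ)$ be the class determined by
\[
\int_{a\times a'}[\psi]=(\psi a,a'),\qquad a,a'\in H_2(X,\QQ).
\]
As a correspondence it maps $H^{4n-2}(X,\QQ)$ to $H^2(X,\QQ)$ by $\psi$. We shall also need the Fujiki relations (\cite{Fu}, see \cite[1.11]{Hu1}). There are constants $c>0$ and $c'$ such that, for all $\lambda,\lambda'\in H^2(X,\RR)$,
\begin{equation}\label{eq-fujiki}
\int_X\lambda^{2n-1}\lambda'=c\,(\lambda,\lambda)^{n-1}(\lambda,\lambda'),\qquad
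\int_Xc_2(X)\lambda^{2n-2}=c'(\lambda,\lambda)^{n-1}.
\end{equation}
On a product we abbreviate $\pi_1^*\lambda+\pi_2^*\lambda'$ to $\lambda\boxplus\lambda'$. Stability always means slope stability.

\section{A criterion for reversing degrees}

Let $X$ be of $K3^{[n]}$-type and let $D$ multiply $H^k(X,\QQ)$ by $k-2n$. The {\em LLV Lie algebra} $\fg\subset\End(H^*(X,\QQ))$ is generated by the Lefschetz operators of classes in $H^2(X,\QQ)$ and their duals, where these exist. We use two facts about it.

The first is its structure (\cite[Prop.~4.5]{LL}, \cite{Ve2}). It decomposes by degree as $\fg_{-2}\oplus\fg_0\oplus\fg_2$. The summand $\fg_2$ consists of the cup products with classes in $H^2$. We have $\fg_0=\QQ D\oplus\bar\fg$, where $\bar\fg$ acts by derivations and restricts isomorphically onto $\mathfrak{so}(H^2)$. The $\bar\fg$-module $\fg_{-2}$ is irreducible. Consequently, the restriction maps
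\begin{equation}\label{eq-injective}
\fg_{-2}\to\Hom(H^2,H^0),\quad \fg_0\to\End(H^0\oplus H^2),\quad \fg_2\to\Hom(H^0,H^2)
\end{equation}
are injective. For the first map, note that it is $\bar\fg$-equivariant and does not kill the dual Lefschetz operators.

The second fact is Taelman's theorem \cite[Theorem A]{Ta}: if $X$ is projective, then the action of any auto-equivalence of $D^b(X)$ on $H^*(X,\QQ)$ normalizes $\fg$.

\begin{lem}\label{lem-reversing}
Let $X$ be projective and let $E$ be a vector bundle of rank $R$ over $X\times X$ which is the kernel of an auto-equivalence. Assume that the mixed part of $\kappa_2(E)$ is a non-degenerate tensor. Then $\gamma:=\kappa(E)\sqrt{td_{X\times X}}$ lies in $\bigoplus_kH^{2k}\otimes H^{2k}$ and induces a degree reversing Mukai isometry. In particular, $\kappa_2(E)$ is the sum of its mixed part and $-\frac{R}{24}c_2(X\times X)$.
\end{lem}

\begin{proof}
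The homomorphism $\phi$ induced by $\gamma$ is the action of the auto-equivalence, composed on both sides with multiplication by exponentials of classes in $H^2(X,\QQ)$. All three factors are Mukai isometries (see \cite[Prop.~5.44]{Hu3}) and normalize $\fg$. Hence
\[
y:=\phi D\phi^{-1}+D
\]
belongs to $\fg$. Write $y=y_{-2}+y_0+y_2$. Let $\gamma_{i,j}$ be the component of $\gamma$ in $H^i\otimes H^j$. It maps $H^{4n-i}$ to $H^j$, so the equality $y\phi=\phi D+D\phi$ reads
\begin{equation}\label{eq-y}
(1\otimes y)\gamma=\sum_{i,j}(j-i)\gamma_{i,j}.
\end{equation}
We know that $\gamma_{0,0}=R$, that $\gamma_{2,0}=\gamma_{0,2}=0$, and that $\gamma_{2,2}$ is the mixed part of $\kappa_2(E)$. So the right hand side of (\ref{eq-y}) vanishes in bidegrees $(2,0)$, $(0,0)$, $(0,2)$, and $(2,2)$. We examine the left hand side in these bidegrees, using the injectivity of the maps (\ref{eq-injective}).

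In bidegree $(2,0)$ we get $(1\otimes y_{-2})\gamma_{2,2}=0$. Thus $y_{-2}$ kills $H^2$, and $y_{-2}=0$. In bidegrees $(0,0)$ and $(0,2)$ we now get $y_0(1)=0$ and $y_2(1)=0$, so $y_2=0$. In bidegree $(2,2)$ we are left with $(1\otimes y_0)\gamma_{2,2}=0$. Thus $y_0$ kills $H^2$ as well as $H^0$, and $y_0=0$.

Equation (\ref{eq-y}) therefore gives $\gamma_{i,j}=0$ for $i\neq j$. The last assertion follows, since the summand of $\gamma$ in $H^4$ is $\kappa_2(E)+\frac R{24}c_2(X\times X)$.
\end{proof}

\section{Moving a vector bundle along twistor lines}\label{sec-twistor}

Fix $(X_0,\eta_0)\in\fM$ and let $M$ be the underlying smooth manifold, so that $H^2(M,\ZZ)=\Lambda$. In this section we vary the complex structure on each factor of $M\times M$, while keeping a smooth vector bundle over $M\times M$ fixed.

\subsection{Twistor deformations}\label{sec-twistor-lines}
Let $I$ be a complex structure on $M$ with $((M,I),\eta_0)\in\fM$ and period $P(I)=[\sigma]$. A K\"ahler class $\omega$ of $I$ determines a positive definite $3$-space $W(I,\omega)\subset\Lambda_\RR$, with oriented basis $(\omega,{\rm Re}\,\sigma,{\rm Im}\,\sigma)$. By Yau's theorem it also determines a hyper-K\"ahler metric on $M$. Let $(\omega_1,\omega_2,\omega_3)$ be an oriented orthogonal basis of $W(I,\omega)$, all of whose members have the same square as $\omega$. Then the metric is K\"ahler for a complex structure $J$ with K\"ahler class $\omega_1$ and period $[\omega_2+i\omega_3]$ \cite[1.13--1.17]{Hu1}. We call $J$ a {\em twistor deformation} of $I$. Every point of $\Omega\cap\PP(W(I,\omega)_\CC)$ is the period of such a $J$.

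Let $\T$ be the set of complex structures reached from that of $X_0$ by finitely many twistor deformations. They all define points of $\fM$, and they share the same orientation and Chern classes.

\subsection{Reaching every period}

\begin{prop}\label{prop-twistor}
Let $\psi\in O(\Lambda_\QQ)$, let $\omega_0$ be a K\"ahler class on $X_0$, and let $E$ be a holomorphic vector bundle over $X_0\times X_0$. Assume the following.
\begin{enumerate}
\item\label{hyp-fix} The isometry $\psi$ fixes $\omega_0$ and the period of $X_0$.
\item\label{hyp-stable} The bundle $E$ is $(\omega_0\boxplus\omega_0)$-stable, and $\omega_0^\perp\cap\Pic(X_0)=0$.
\item\label{hyp-kappa} The class $\kappa_2(E)$ is a linear combination of $[\psi]$ and $c_2(X_0\times X_0)$.
\end{enumerate}
Then for every $\ell\in\Omega$ there exist $I,I'\in\T$, with periods $\ell$ and $\psi(\ell)$, such that each graded summand of $\kappa(E)$ belongs to $\A((M,I)\times(M,I'))$.
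\end{prop}

\begin{proof}
Let $R$ be the rank of $E$ and let $F$ be the smooth bundle underlying $E^{\otimes R}\otimes\det(E)^{-1}$. We have $ch(F)=\kappa(E)^R$. Hence $c_1(F)=0$, $ch_2(F)=R^R\kappa_2(E)$, and each graded summand of $\kappa(E)$ is a rational polynomial in the Chern classes of $F$. So it suffices to make $F$ holomorphic over $(M,I)\times(M,I')$.

Call a triple $(I,I',\omega)$, with $I,I'\in\T$, {\em good} if $P(I')=\psi P(I)$, the classes $\omega$ and $\psi\omega$ are K\"ahler for $I$ and $I'$ respectively, and $F$ has an $(\omega\boxplus\psi\omega)$-polystable holomorphic structure over $(M,I)\times(M,I')$. In that case we call the $3$-space $W(I,\omega)$ good as well. A holomorphic bundle over a compact K\"ahler manifold is polystable if and only if it has a Hermite--Einstein metric \cite{UY,Ko}. Polystability thus passes to tensor products, and $X_0$ and $\omega_0$ provide a good triple.

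\underline{Step 1:} {\em If $(I,I',\omega)$ is good and $\ell\in\Omega\cap\PP(W(I,\omega)_\CC)$, then there is a good triple $(J,J',\omega_1)$ with $P(J)=\ell$.}

Write $\ell=[\omega_2+i\omega_3]$ for a basis $(\omega_1,\omega_2,\omega_3)$ as in Section \ref{sec-twistor-lines}. This basis and its image under $\psi$ define twistor deformations $J$ of $I$ and $J'$ of $I'$, with periods $\ell$ and $\psi(\ell)$. The product of the two hyper-K\"ahler metrics is K\"ahler both for $(I,I')$, with class $\omega\boxplus\psi\omega$, and for $(J,J')$, with class $\omega_1\boxplus\psi\omega_1$.

Set $m:=4n$ and let $\varpi$ be the K\"ahler form of either structure. Write $\tr_\varpi$ for contraction with $\varpi$. The pointwise Hodge--Riemann relations give, for every real $2$-form $\alpha$,
\[
|\alpha|^2\frac{\varpi^m}{m!}+\alpha^2\frac{\varpi^{m-2}}{(m-2)!}
=\left(4|\alpha^{0,2}|^2+|\tr_\varpi\alpha|^2\right)\frac{\varpi^m}{m!}.
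\]
So the curvature $\Theta$ of any unitary connection on $F$ satisfies the Chern--Weil identity
\begin{equation}\label{eq-energy}
\|\Theta\|^2+\frac{8\pi^2}{(m-2)!}\int_{M\times M}ch_2(F)\,\varpi^{m-2}
=4\|\Theta^{0,2}\|^2+\|\tr_\varpi\Theta\|^2.
\end{equation}
The left hand side is the same for the two structures. Indeed, its first term involves only the metric and the connection. As for the second, (\ref{eq-fujiki}) shows that both
\[
\int[\psi]\,(\lambda\boxplus\psi\lambda)^{m-2}\qquad\mbox{and}\qquad
\int c_2(X_0\times X_0)\,(\lambda\boxplus\psi\lambda)^{m-2}
\]
are constant multiples of $(\lambda,\lambda)^{2n-1}$. Now use assumption (\ref{hyp-kappa}) and the equality $(\omega_1,\omega_1)=(\omega,\omega)$.

Take the Hermite--Einstein connection for $(I,I')$. Since $c_1(F)=0$, the right hand side of (\ref{eq-energy}) vanishes for $(I,I')$. So it vanishes for $(J,J')$. The same connection therefore defines a holomorphic structure for $(J,J')$, which is Hermite--Einstein and hence polystable.

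\underline{Step 2:} Call a vector in $\Lambda_\RR$, or a subspace, {\em generic} if it is orthogonal to no non-zero element of $\Lambda$. {\em If a positive definite $3$-space $W'$ shares a generic plane $\Pi$ with a good $3$-space, then $W'$ is good.}

Step 1 gives a good triple $(J,J',\omega_1)$ with $P(J)\in\PP(\Pi_\CC)$. The Picard group of $(M,J)$ vanishes, and so does that of $(M,J')$, because $\psi$ is rational. The K\"ahler cone of each is then a full component of the cone of real $(1,1)$-classes of positive square \cite[Cor.~5.7 and Erratum]{Hu1}. Let $\omega'$ span $W'\cap\Pi^\perp$ and lie in the same component as $\omega_1$. Then $\psi\omega'$ lies in the same component as $\psi\omega_1$, so $\omega'$ and $\psi\omega'$ are K\"ahler. Every coherent sheaf over $(M,J)\times(M,J')$ has $c_1=0$, so polystability there is independent of the K\"ahler class. Hence $(J,J',\omega')$ is good, and $W(J,\omega')=W'$.

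\underline{Step 3:} {\em Every generic positive definite $3$-space is good.}

The generic vectors of a generic subspace are dense in it, as their complement is a countable union of hyperplanes. Let $W_0$ be any positive definite $3$-space. Choose open neighborhoods $B_1,B_2,B_3\subset\Lambda_\RR$ of the members of a basis of $W_0$, such that every triple in $B_1\times B_2\times B_3$ spans a positive definite $3$-space. These spans form an open neighborhood $N$ of $W_0$. Each generic member of $N$ is spanned by generic vectors $v_i\in B_i$. We can pass between two such triples by changing one vector at a time, and consecutive spans then share a generic plane. By Step 2, either all generic members of $N$ are good, or none is. The Grassmannian of positive definite $3$-spaces is connected, and its generic members are dense. The $3$-space of $X_0$ and $\omega_0$ is good, and it is generic by assumption (\ref{hyp-stable}). The claim follows.

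Finally, the real plane of any $\ell\in\Omega$ spans a positive definite $3$-space together with a suitable generic vector. That space is good by Step 3, and Step 1 completes the proof.
\end{proof}

\section{An explicit Fourier--Mukai kernel over $S^{[n]}\times S^{[n]}$}\label{sec-bundle}

Fix $r\geq 2$. By the surjectivity of the period map, our component of marked $K3$ surfaces contains a surface $S$ whose Picard group is generated by $e_1+re_2$. Let $H$ be the ample generator and $h=\pm(e_1+re_2)$ its class. Set $X_0:=S^{[n]}$, with the induced marking. Then $\Pic(X_0)=\ZZ h\oplus\ZZ\delta$. The isometry $\psi_r$ acts by $1$ on $\Pic(X_0)$ and by $-1$ on its orthogonal complement. We construct a bundle over $S\times S$, lift it to $X_0\times X_0$, and compute its mixed part.

\subsection{The bundle over $S\times S$}
The ideal sheaf $\I_\Delta$ of the diagonal is the kernel of an auto-equivalence $T$ of $D^b(S)$, a shift of the spherical twist in $\OO_S$ \cite[Prop.~8.6]{Hu3}. The auto-equivalence $\Phi:=T\circ(H\otimes\bullet)\circ T$ has the kernel
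\[
\U:=R\pi_{13,*}\left(\pi_{12}^*\I_\Delta\otimes^L\pi_2^*H\otimes^L\pi_{23}^*\I_\Delta\right),
\]
which is symmetric in the two factors.

The line bundle $H$ is very ample, since it generates $\Pic(S)$ and $(h,h)\geq4$ \cite{SD}. It has no higher cohomology, and $h^0(H)=r+2$. So for every $x\in S$ the sheaf $\I_x\otimes H$ is globally generated and has no higher cohomology. As $T(\OO_x)=\I_x$, the object $U_x:=\Phi(\OO_x)$ is the sheaf defined by
\begin{equation}\label{eq-Ux}
0\to U_x\to H^0(\I_x\otimes H)\otimes\OO_S\to\I_x\otimes H\to 0.
\end{equation}
It is reflexive, hence locally free, and has rank $r$. It follows that $\U$ is a vector bundle of rank $r$ \cite[Lemma 3.31]{Hu3}. Since $\Phi$ is an equivalence,
\begin{equation}\label{eq-hom}
\End(U_x)=\CC,\qquad\Hom(U_x,U_{x'})=0\ \mbox{ for }x\neq x'.
\end{equation}

Substituting $[\I_\Delta]=[\OO]-[\OO_\Delta]$ in the definition of $\U$, we find in $K$-theory
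\[
[\U]=(r+2)[\OO]-[\pi_1^*H]-[\pi_2^*H]+[\Delta_*H].
\]
Thus $c_1(\U)=-(h\boxplus h)$. As $\kappa_2(\U)=ch_2(\U)-c_1(\U)^2/2r$, we get
\begin{equation}\label{eq-mixed-surface}
\int_{a\times a'}\kappa_2(\U)=(a,a')-\frac{(a,h)(a',h)}r=-(\psi_ra,a'),\qquad a,a'\in L.
\end{equation}

\subsection{The bundle over $S^{[n]}\times S^{[n]}$}
Let $\Gamma$ be the reduced fiber product of $X_0$ and $S^n$ over the symmetric product of $S$, with projections $q:\Gamma\to X_0$ and $b:\Gamma\to S^n$. The morphism $q$ is finite and flat of degree $n!$ \cite{Hai}. Both functors
\[
Rb_*q^*:D^b(X_0)\to D^b_{\fS_n}(S^n),\qquad q_*^{\fS_n}Lb^*:D^b_{\fS_n}(S^n)\to D^b(X_0)
\]
are equivalences (\cite{BKR,Hai}, see \cite[Sec.~2.4]{Kr}). Let $\fS_n$ act diagonally on $S^n\times S^n$, and on $\U^{\boxtimes n}$ by permuting the tensor factors, with no signs. This linearized bundle defines an auto-equivalence of $D^b_{\fS_n}(S^n)$ \cite{P}. By base change and the projection formula, the composition of the three equivalences has the kernel
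\begin{equation}\label{eq-E}
E:=\left((q\times q)_*(b\times b)^*\U^{\boxtimes n}\right)^{\fS_n}.
\end{equation}
It is a vector bundle of rank $R:=n!\,r^n$ over $X_0\times X_0$, symmetric in the two factors. The push-forward and the invariants in (\ref{eq-E}) commute with base change. In particular, if $\xi=\{x_1,\dots,x_n\}$ and $\xi'=\{x'_1,\dots,x'_n\}$ are reduced, then
\begin{equation}\label{eq-fibers}
E|_{\{\xi\}\times X_0}=q_*b^*(U_{x_1}\boxtimes\dots\boxtimes U_{x_n}),\qquad
E_{(\xi,\xi')}=\bigoplus_{\tau\in\fS_n}\bigotimes_{i=1}^n\U_{(x_{\tau(i)},x'_i)},
\end{equation}
and these formulas hold in families of ordered points.

\subsection{The mixed part}

\begin{prop}\label{prop-mixed}
The mixed part of $\kappa_2(E)$ is $-(n-1)!\,r^{n-1}[\psi_r]$.
\end{prop}

\begin{proof}
Two kinds of $2$-spheres span $H_2(X_0,\QQ)=\Lambda_\QQ$. Represent $a\in L$ by a map from a $2$-sphere to $S$. Let $x_1$ run over this sphere, and fix distinct points $x_2,\dots,x_n$ away from it. We obtain a sphere $\Sigma_a\to X_0$ of class $a$. If $n\geq2$, fix distinct points $p,p_3,\dots,p_n$, and let $C\cong\PP^1$ be the fiber of the Hilbert--Chow morphism over $2p+p_3+\dots+p_n$. The classes in $L$ vanish on $C$, and $\int_C\delta=-1$. So $C$ has class $\delta/(2n-2)$, which is fixed by $\psi_r$ and has square $-1/(2n-2)$.

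In an analytic neighborhood of $C$, the cover $\Gamma\to X_0$ is a disjoint union of $n!/2$ double covers, each pulled back from $Bl_\Delta(S^2)\to S^{[2]}$. The structure sheaf of the latter pushes forward to $\OO\oplus\OO(-\delta)$, and $C$ lies in the branch locus. Hence $q^{-1}(C)$ is a disjoint union of double curves $C_z$, indexed by the orderings $z\in S^n$ of $(p,p,p_3,\dots,p_n)$. The morphism $b$ contracts the reduction of $C_z$ to $z$. The nilradical of $\OO_{C_z}$ is $\OO_C(1)$, and the transposition fixing $z$ acts on it by $-1$. Filtering by the nilradical, we may thus replace the push-forward of $b^*V$ from $C_z$, for a bundle $V$ over $S^n$, by
\begin{equation}\label{eq-graded}
V_z\otimes(\OO_C\oplus\OO_C(1)).
\end{equation}

For a bundle $V$ over a product of two spheres, set $\nu(V):=\int\kappa_2(V)$. This number depends only on $ch(V)$. It is additive on direct sums of bundles with the same value of $c_1/\rank$. It vanishes on exterior tensor products, since $\kappa$ is multiplicative. We evaluate it on the three kinds of restrictions of $E$.

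\underline{Case 1:} $\Sigma_a\times\Sigma_{a'}$. By (\ref{eq-fibers}), the restriction is a sum of $n!$ bundles, each with $c_1/\rank$ equal to $-(h\boxplus h)/r$. Those with $\tau(1)\neq1$ are exterior tensor products. Each of the other $(n-1)!$ is a sum of $r^{n-1}$ copies of $\U$. So $\nu=-(n-1)!\,r^{n-1}(\psi_ra,a')$, by (\ref{eq-mixed-surface}).

\underline{Case 2:} $\Sigma_a\times C$, or symmetrically $C\times\Sigma_a$. By (\ref{eq-fibers}) and (\ref{eq-graded}), the associated graded of the restriction is the exterior tensor product of a bundle over $\Sigma_a$ with $\OO_C\oplus\OO_C(1)$. So $\nu=0$, in agreement with $(\psi_ra,\delta)=0$.

\underline{Case 3:} $C\times C$. Filtering by the powers of the nilradical, we may replace the restriction by the $\fS_n$-invariant part of
\[
\bigoplus_{z,z'}(\U^{\boxtimes n})_{(z,z')}\otimes\left[(\OO\oplus\OO(1))\boxtimes(\OO\oplus\OO(1))\right].
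\]
An orbit of pairs $(z,z')$ contributes the invariants of one summand under its stabilizer. So a free orbit contributes an exterior tensor product. An orbit fails to be free exactly when $p$ occupies the same two positions in $z$ and in $z'$, and there are $(n-2)!$ such orbits. For these the stabilizer is generated by a transposition, which interchanges two tensor factors equal to $N:=\U_{(p,p)}$. Each such orbit contributes $r^{n-2}$ copies of
\[
\left[\Sym^2N\otimes(\OO\oplus\OO(1,1))\right]\oplus\left[\wedge^2N\otimes(\OO(1,0)\oplus\OO(0,1))\right].
\]
All contributions have $c_1/\rank$ of bidegree $(\frac12,\frac12)$. A summand $\OO(i,j)$ therefore adds $(i-\frac12)(j-\frac12)$ to $\nu$. We conclude that
\[
\nu=(n-2)!\,r^{n-2}\cdot\frac{\dim\Sym^2N-\dim\wedge^2N}{2}=\frac{(n-2)!\,r^{n-1}}2.
\]
This is $-(n-1)!\,r^{n-1}$ times $-1/(2n-2)$, as required.
\end{proof}

\begin{rem}
The choice of linearization matters. Twisting it by the sign character interchanges $\Sym^2N$ and $\wedge^2N$. The resulting isometry fixes $h$ and sends $\delta$ to $-\delta$, so for $n\geq 2$ it takes no K\"ahler class of $X_0$ to a K\"ahler class.
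\end{rem}

\section{Stability of the kernel}

We continue with the notation of Section \ref{sec-bundle}. We first test $E$ against the nef class $h$ and then perturb that class. We use twice the following fact \cite[Cor.~1.6.11]{HL}: a saturated subsheaf of a polystable bundle, of slope at least that of the bundle, is a direct summand.

\begin{prop}\label{prop-stable}
There is a K\"ahler class $\omega_0\in\Pic(X_0)\otimes\RR$, with $\omega_0^\perp\cap\Pic(X_0)=0$, such that $E$ is $(\omega_0\boxplus\omega_0)$-stable.
\end{prop}

\begin{proof}
\underline{Step 1:} {\em Each $U_x$ is stable.} Otherwise, as $c_1(U_x)=-h$ generates $\Pic(S)$, there is a non-zero saturated subsheaf of $U_x$ of non-negative degree. It is also saturated in the trivial bundle in (\ref{eq-Ux}), so it is a direct summand of that bundle. This contradicts the vanishing of $H^0(U_x)$.

\underline{Step 2:} For a subsheaf $F\subset E$ with $0<\rank(F)<R$, write
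\[
\frac{c_1(E)}R-\frac{c_1(F)}{\rank(F)}=d_1\boxplus d_2,\qquad d_F:=d_1+d_2\in\frac1{R!}\Pic(X_0).
\]
{\em We claim that $(d_F,h)>0$.} By symmetry it suffices to show that $k>0$, where $d_2=kh+l\delta$.

Restrict $F\subset E$ to $\{\xi\}\times X_0$, for a general $\xi=\{x_1,\dots,x_n\}$, and pull back to the open subset $S^n_\circ\subset S^n$ of distinct points. By (\ref{eq-fibers}), the bundle $E$ becomes the restriction of the equivariant bundle
\[
V:=\bigoplus_{\tau\in\fS_n}V_\tau,\qquad V_\tau:=U_{x_{\tau(1)}}\boxtimes\dots\boxtimes U_{x_{\tau(n)}},
\]
whose summands are permuted transitively by $\fS_n$. Let $F'\subset V$ be the subsheaf of sections which lie in the pullback of $F$ over $S^n_\circ$. It is $\fS_n$-invariant and has the rank of $F$. The complement of $S^n_\circ$ has codimension at least two, and $\delta$ pulls back to zero. Hence
\[
\frac{c_1(V)}R-\frac{c_1(F')}{\rank(F')}=k\,(h\boxplus\dots\boxplus h).
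\]
Polarize $S^n$ by $h\boxplus\dots\boxplus h$. By Step 1 the $V_\tau$ are exterior products of Hermite--Einstein bundles, and they have equal slopes. So $V$ is polystable. If $k\leq0$, then the saturation of $F'$ is an invariant direct summand of $V$. But $\End(V)=\bigoplus_\tau\CC\cdot id_{V_\tau}$, by (\ref{eq-hom}) and the K\"unneth formula. Every direct summand is thus a sum of some of the $V_\tau$, and the only invariant ones are $0$ and $V$. The claim follows.

\underline{Step 3:} For a K\"ahler class $\omega$, the $(\omega\boxplus\omega)$-slope of $E$ minus that of $F$ equals $(d_F,\omega)$ times a positive constant depending only on $\omega$, by (\ref{eq-fujiki}). Fix an ample class $h'\in\Pic(X_0)$. The $(h'\boxplus h')$-slopes of subsheaves of $E$ are bounded above, so $(d_F,h')\geq-B$ for some $B>0$ independent of $F$. Step 2 gives $(d_F,h)\geq1/R!$. Set $\omega_0:=h+th'$, with $t$ irrational and $0<t<1/(B\cdot R!)$. This class is K\"ahler, since $h$ is nef, and $(d_F,\omega_0)>0$ for all $F$. So $E$ is stable. An integral class orthogonal to $\omega_0$ is orthogonal to both $h$ and $h'$, and these span $\Pic(X_0)\otimes\QQ$. Hence $\omega_0^\perp\cap\Pic(X_0)=0$.
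\end{proof}

\section{Lifting an arbitrary rational Hodge isometry}\label{sec-proof}

We combine the preceding sections to lift each $\psi_r$ to a degree reversing correspondence, and then deduce Theorem \ref{thm-main}.

\begin{prop}\label{prop-lift}
Let $r\geq2$, and let $(X,\eta)$ and $(Y,\eta')$ in $\fM$ satisfy $P(Y,\eta')=\psi_rP(X,\eta)$. There is a degree reversing Mukai isometry $\phi:H^*(X,\QQ)\to H^*(Y,\QQ)$ which maps $H^{4n-2}(X,\QQ)$ to $H^2(Y,\QQ)$ by $-(n-1)!\,\psi_r$. Each of its components $H^{4n-2k}(X,\QQ)\to H^{2k}(Y,\QQ)$, extended by zero, belongs to $\A$.
\end{prop}

\begin{proof}
Let $E$ be the bundle (\ref{eq-E}). Lemma \ref{lem-reversing} applies to it, by Proposition \ref{prop-mixed}. So $\gamma:=\kappa(E)\sqrt{td_{X_0\times X_0}}$ induces a degree reversing Mukai isometry, its graded summands are the classes $\gamma_{2k,2k}$, and
\[
\kappa_2(E)=-(n-1)!\,r^{n-1}[\psi_r]-\frac R{24}c_2(X_0\times X_0).
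\]
Multiplication of each $H^{2k}$ by $r^{k-n}$ is a Mukai isometry. Hence
\[
\sum_kr^{k-n}\gamma_{2k,2k}
\]
induces a degree reversing Mukai isometry too. Its component in $H^2\otimes H^2$ is $-(n-1)!\,[\psi_r]$.

The isometry $\psi_r$ fixes the period of $X_0$ and the class $\omega_0$ of Proposition \ref{prop-stable}. All assumptions of Proposition \ref{prop-twistor} are therefore met. We get $I,I'\in\T$, with the periods of $(X,\eta)$ and $(Y,\eta')$, such that every $\gamma_{2k,2k}$ belongs to $\A((M,I)\times(M,I'))$. It remains to compose with the isomorphisms of Theorem \ref{thm-torelli}(\ref{item-cycle}), from $X$ to $(M,I)$ and from $(M,I')$ to $Y$. These are degree preserving Mukai isometries in $\A$, and they respect the identifications of $H^2$ and $H^{4n-2}$ with $\Lambda_\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $G$ be the set of $g\in O(\Lambda_\QQ)$ with the following property: whenever $(X,\eta)$ and $(Y,\eta')$ in $\fM$ satisfy $P(Y,\eta')=gP(X,\eta)$, the isometry $\eta'^{-1}g\eta$ extends to a degree preserving Mukai isometry in $\A$. The set $G$ is closed under inverses and products, by Section \ref{sec-A}; for products, Theorem \ref{thm-torelli}(\ref{item-surjective}) supplies the intermediate marked pair. It contains $1$, by Theorem \ref{thm-torelli}(\ref{item-cycle}), and hence also $-1$, as the negative of a Mukai isometry is again one. Parts (\ref{item-cycle}) and (\ref{item-monodromy}) of that theorem then show that $G$ contains $\widetilde O(\Lambda)$.

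Let $r,s\geq 2$ and suppose that $P(Y,\eta')=\psi_r\psi_s^{-1}P(X,\eta)$. Choose a marked pair $(Z,\eta'')$ in $\fM$ with period $\psi_s^{-1}P(X,\eta)$. Proposition \ref{prop-lift} yields
\[
\phi_s:H^*(Z,\QQ)\to H^*(X,\QQ),\qquad\phi_r:H^*(Z,\QQ)\to H^*(Y,\QQ).
\]
The composition $\phi_r\phi_s^{-1}$ is a degree preserving Mukai isometry in $\A$. It acts on $H^2$ by $\psi_r\psi_s^{-1}$, since the two factors $-(n-1)!$ cancel. So $G$ contains $m_t$ for every $t>0$, by (\ref{eq-dilation}), and Proposition \ref{prop-generators} gives $G=O(\Lambda_\QQ)$.

Given $f$, choose markings $\eta$ and $\eta'$ which place $X$ and $Y$ in $\fM$. Then $\eta'f\eta^{-1}$ belongs to $G$, which provides $\tilde f$. Next apply Proposition \ref{prop-lift} to any marked pair in $\fM$ with period $\psi_2^{-1}P(Y,\eta')$ and to $(Y,\eta')$. The inverse of the resulting $\phi$, followed by the component of $\phi$ with image $H^2(Y,\QQ)$, is the projection of $H^*(Y,\QQ)$ onto $H^2(Y,\QQ)$. So this projection belongs to $\A$. Its composition with $\tilde f$ is the extension of $f$ by zero. Finally, when $X$ and $Y$ are projective, coherent analytic sheaves over $X\times Y$ are algebraic, and so are their Chern classes.
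\end{proof}

\end{document}
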